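\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\begin{document}

\title{Water waves trapped in a canal without symmetry:\\ prescribed frequencies and the maximal number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear water-wave problem is considered for a submerged body in a three-dimensional canal of arbitrary cross-section. No symmetry is assumed, and all eigenvalues are embedded in the continuous spectrum. It is proved that every finite set of positive numbers, with any multiplicities, is the entire point spectrum of a smooth body diffeomorphic to a ball. The optimal rate of accumulation of trapped modes is also found: among the bodies lying at depth at least $\eps$ under a region $\omega$ of the free surface, the largest number of eigenvalues in $(0,d)$ is asymptotic to $|\omega|d/(4\pi\eps)$ as $\eps\to0$, for every $d>0$.
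\end{abstract}

\section{Introduction}

\subsection{Statement of the problem.}

Let $\Gamma$ be a bounded Lipschitz domain in the half-plane $\{x'=(x_2,x_3):x_3<0\}$ whose boundary meets the line $x_3=0$ in the closure of an interval $\gamma_0$. The canal is $\Pi=\R\times\Gamma$ and its free surface is $\Lambda=\R\times\gamma_0$. We write $x=(x_1,x')=(y,z)$ with $z=x_3$. A \emph{body} is a bounded Lipschitz domain $\Theta$ such that $\overline\Theta\subset\Pi$ and the water domain $D=\Pi\setminus\overline\Theta$ is connected. We study the spectral problem
\begin{equation}\label{P}
\Delta u=0\ \text{ in }D,\qquad \partial_{\mathbf n}u=0\ \text{ on }\partial D\setminus\overline\Lambda,\qquad \partial_zu=\lambda u\ \text{ on }\Lambda ,
\end{equation}
where $\mathbf n$ is the outward normal of $D$ (see \cite{KMV} for the background). A non-zero $u\in H^1(D)$ is a \emph{trapped mode}, and $\lambda>0$ an \emph{eigenvalue}, if $(\nabla u,\nabla v)_D=\lambda(u,v)_\Lambda$ for all $v\in H^1(D)$. Here and below $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ refer to $L^2(X)$. The continuous spectrum is $[0,+\infty)$, so that every eigenvalue is embedded.

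A \emph{deformation} is a $C^\infty$ diffeomorphism of $\Pi$ equal to the identity outside a compact subset of $\Pi$. A \emph{smooth ball} is a body obtained from a round ball by a deformation.

\subsection{Trapped modes with and without symmetry.}

Nazarov \cite{Na08} found bodies close to the free surface which have any given number of eigenvalues in a given interval $(0,d)$. Cardone, Durante and Nazarov \cite{CDN} proved this accumulation effect for a body with a periodically rough top at a depth of order $\eps$: if the canal and the body are symmetric in $x_2$, there are at least $N$ eigenvalues in $(0,d)$ when $\eps<\eps(d,N)$. Further results of this type are in \cite{Na11,Na12}. They use the device of \cite{ELV}. On functions odd in $x_2$ the continuous spectrum starts at a threshold $\lambda(\Gamma)>0$, and the max-min principle works below it.

Without symmetry, embedded eigenvalues are unstable \cite{AHS,APV}. Individual ones have been obtained by an inverse procedure \cite{McI} and by Nazarov's fine tuning of geometrical parameters \cite{NaES,CDN18}. For water waves, Nazarov and Ruotsalainen \cite{NR} showed that, under certain assumptions, an approximate embedded eigenvalue yields an exact one in a perturbed domain. We know of no earlier result giving arbitrarily many trapped modes in a general canal, or prescribing the point spectrum. Even for Laplacians on manifolds with cylindrical ends, examples with a finite non-zero number of eigenvalues are recent \cite{CD}.

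Our arguments rest on the following tools.
\begin{itemize}
\item A Grushin reduction (cf. \cite{SZ}) of trapping to the vanishing of two matrices.
\item Thin tunnels drilled through the body, whose radii are the tuning parameters.
\item Approximation of an obstacle from inside by smooth balls.
\item Modes with a large angular number in the thin layer over a circular post.
\end{itemize}

We start from modes which almost do not radiate, cancel the remaining radiation by tunnels, and then replace the perforated obstacle by a ball. Tunnels were used to tune scattering coefficients in a planar channel by Chesnel, Nazarov and Taskinen \cite{CNT}. The transfer of a transversal configuration of multiple eigenvalues from a degenerate model to true domains is Colin de Verdi\`ere's method for discrete spectra \cite{CdV87}; see \cite{Ja} for the Steklov problem.

\subsection{Description of results.}

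\begin{theorem}\label{T1}
Let $\Theta_0$ be a body. Let $\mathcal O\subset\Pi$ be a connected open set which meets $\partial\Theta_0$ and contains a half-ball centred on $\Lambda$, and let $\partial\Theta_0\cap\mathcal O$ be smooth. For any $0<\lambda_1<\dots<\lambda_J$ and any positive integers $k_1,\dots,k_J$ there is a deformation $\Psi$ supported in $\mathcal O$ such that, for the body $\Psi\Theta_0$, problem \eqref{P} has the eigenvalues $\lambda_j$ with multiplicities exactly $k_j$ and has no other eigenvalue.

For $J=0$ the half-ball is not needed, and $\Psi$ can be taken arbitrarily $C^\infty$-close to the identity.
\end{theorem}

Thus, in every canal, every finite list of frequencies is the point spectrum of a smooth ball. One may also take for $\Theta_0$ a rough body of \cite{CDN} with a smooth bottom, and keep $\mathcal O$ away from the layer above its top. Bodies of that class therefore realize all finite spectra without any symmetry. The case $J=0$ shows that some adjustment of the body is unavoidable: the theorem of \cite{CDN} becomes false if its symmetry hypothesis is merely omitted.

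Now let $\omega$ be a bounded planar Lipschitz domain with $\overline\omega\times\{0\}\subset\Lambda$. Denote by $\mathcal N(\eps,d)$ the largest number of eigenvalues in $(0,d)$, counted with multiplicity, over all bodies $\Theta\subset\omega\times(-\infty,-\eps)$.

\begin{theorem}\label{T2}
For every canal and every $d>0$,
\[
\lim_{\eps\to0}\eps\,\mathcal N(\eps,d)=\frac{|\omega|\,d}{4\pi}.
\]
The limit is the same if only smooth balls are admitted.
\end{theorem}

Hence the greatest depth at which a body under $\omega$ can trap $N$ modes in $(0,d)$ is asymptotic to $|\omega|d/(4\pi N)$. This improves the symmetric case too. By the bracketing of Section \ref{upper}, applied to one half of the canal, the odd modes below the threshold number at most $(1+o(1))|\omega|\min\{d,\lambda(\Gamma)\}/(8\pi\eps)$.

\section{The problem in the truncated canal}

\subsection{Variational formulation.}

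In intermediate steps we also use bounded open sets $\Theta\subset\Pi$ whose closure meets $\partial\Pi$ along finitely many segments in $\Lambda$, called rims. We then require that $D$ be locally a finite union of Lipschitz domains, that $\partial D$ be Lipschitz off the rims, and that each component of $D$ have a piece of free surface. These sets and bodies are called \emph{obstacles}.

Take $L$ such that all obstacles and deformations under discussion are confined to $|x_1|<L-1$. The subscript $L$ denotes intersection with $\{|x_1|<L\}$. Let $H=H^1(D_L)$, with the norm
\[
\|u\|^2=\|\nabla u\|^2_{D_L}+\|u\|^2_{\Lambda_L}.
\]
Let $u_\pm\in H^{1/2}(\Gamma)$ be the traces on the ends $x_1=\pm L$, and let $\Sigma$ be the union of the ends and $\Lambda_L$. The trace map $H\to L^2(\Sigma)$ is compact. Since segments have zero capacity, restrictions of functions smooth in $\R^3$ are dense in $H$.

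Let $\mathcal A(\lambda)$ be the operator in $L^2(\Gamma)$ with the form $\|\nabla f\|^2_\Gamma-\lambda\|f\|^2_{\gamma_0}$. We call $\lambda\geq0$ a \emph{threshold} if $\mathcal A(\lambda)$ has a kernel. Thresholds are the sloshing eigenvalues of $\Gamma$ and form a discrete set. Let $P(\lambda)\neq0$ be the spectral projection of $\mathcal A(\lambda)$ for $(-\infty,0]$, and put $T(\lambda)=(\mathcal A(\lambda)_+)^{1/2}$. Primes on operators and matrices denote derivatives in $\lambda$.

\begin{lemma}\label{LT}
As a form on $H^{1/2}(\Gamma)$, $T(\lambda)$ is continuous for $\lambda\ge0$ and analytic between thresholds. If $\alpha<\beta$ are consecutive thresholds, $P$ extends analytically from $[\alpha,\beta)$ to a neighbourhood of $[\alpha,\beta]$. At non-threshold points of $(0,d)$,
\begin{gather}
\langle T'f,f\rangle=-\int_0^\infty\|e^{-sT}f\|^2_{\gamma_0}\,ds\quad\text{if }Pf=0,\label{T'}\\
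\langle T'f,f\rangle+|(P'f,f)_\Gamma|\le C_d\|Pf\|_\Gamma\|f\|_{H^{1/2}(\Gamma)}\quad\text{for all real }f.\label{T''}
\end{gather}
\end{lemma}

\textbf{Proof.} The eigenvalues $\mu_i$ of $\mathcal A$ are continuous and non-increasing in $\lambda$, and vanish only at thresholds. So the rank $m$ of $P$ is constant on $[\alpha,\beta)$, and $\mu_m<\mu_{m+1}$ on $[\alpha,\beta]$. The Riesz projection gives the analytic extension of $P:L^2(\Gamma)\to H^1(\Gamma)$.

For a positive definite operator $A$ with form domain $H^1(\Gamma)$,
\[
\langle A^{1/2}f,f\rangle=\min_{w(0)=f}\int_0^\infty\bigl(\|\partial_sw\|^2_\Gamma+\langle Aw,w\rangle\bigr)ds ,
\]
and the minimizer is $w=e^{-sA^{1/2}}f$. By the Lax--Milgram lemma this depends analytically on the form of $A$, with derivative $\int\langle A'w,w\rangle ds$. Take $A=\mathcal A+(1-\mathcal A)P$, so that $A^{1/2}=T+P$. The derivatives of $P$ and $(1-\mathcal A)P$ vanish as forms on $\ker P$. This gives analyticity and \eqref{T'}. Inequality \eqref{T''} follows from \eqref{T'}, $T'P=-TP'P$ and $P'=P'P+PP'$. Finally, $T=(\mathcal A+c)^{1/2}+\phi(\mathcal A)$ with $c$ large and $\phi$ continuous, $\phi(+\infty)=0$. This gives continuity. $\blacksquare$

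\medskip
Let $Bu=B(\lambda)u\in\R^n$ be the coordinates of $(Pu_+,Pu_-)$ in an orthonormal basis, analytic between thresholds. With a parameter $t$, put
\begin{equation}\label{a}
a_\lambda(u,v)=(\nabla u,\nabla v)_{D_L}-\lambda(u,v)_{\Lambda_L}+\sum_\pm\langle T(\lambda)u_\pm,v_\pm\rangle+t\,Bu\cdot Bv .
\end{equation}
Separation of variables in $|x_1|>L$ shows that, whatever $t$ is, trapped modes correspond bijectively to the non-zero solutions of
\begin{equation}\label{trap}
a_\lambda(u,v)=0\ \text{ for all }v\in H,\qquad Bu=0 .
\end{equation}
Their continuations $e^{-(|x_1|-L)T}u_\pm$ decay exponentially.

We extend all forms bilinearly to complex functions. We also let $\lambda$ vary in a small complex neighbourhood of a compact interval free of thresholds. With constants independent of the obstacle,
\begin{equation}\label{Ga}
\operatorname{Re}a_\lambda(u,\overline u)\ge\tfrac12\|u\|^2-C\|u\|^2_\Sigma .
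\end{equation}
Hence $a_\lambda$ is Fredholm of index zero.

\subsection{Reduction to matrices.}

Choose linearly independent real $\psi_1,\dots,\psi_k\in L^2(\Lambda_L)$, $k\geq 0$. Put $Su=((u,\psi_l)_{\Lambda_L})_{l=1}^k$ and $H_0=\ker S$. The \emph{reduction} defined by $t$ and $S$ is \emph{non-degenerate with bound $M$} if, for all $e\in\mathbb C^k$ and $f\in H^*$, the problem
\begin{equation}\label{Gr}
Su=e,\qquad a_\lambda(u,v)=f(v)\ \text{ for all }v\in H_0
\end{equation}
has a unique solution, and $\|u\|\le M(|e|+\|f\|)$. For $\zeta=(e,b)\in\mathbb C^k\times\mathbb C^n$ let $U_\zeta$ be the solution with $f(v)=-b\cdot Bv$. We abbreviate $(e,0)$ to $e$ and $(0,b)$ to $b$. For $\hat\zeta=(\hat e,\hat b)$ put
\begin{equation}\label{M}
\mathcal M(\zeta,\hat\zeta)=a_\lambda(U_\zeta,\varphi)+b\cdot B\varphi+\hat b\cdot BU_\zeta,\qquad\text{where }S\varphi=\hat e .
\end{equation}
This does not depend on $\varphi$, and the choice $\varphi=U_{\hat\zeta}$ shows that $\mathcal M$ is symmetric. Define a symmetric $k\times k$ matrix $F$ and an $n\times k$ matrix $G$ by
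\[
Fe\cdot\hat e=\mathcal M(e,\hat e),\qquad Ge\cdot b=\mathcal M(e,b)=b\cdot BU_e .
\]
By \eqref{trap}, \emph{the trapped modes are the functions $U_e$ with $e\ne0$, $Fe=0$, $Ge=0$.}

Pulling back by a deformation changes only the coefficient matrix of the Dirichlet integral. Expression \eqref{M} with $\varphi=U_{\hat\zeta}$ is stationary under variations of $U_\zeta,U_{\hat\zeta}$ in $H_0$. So the derivative of $\mathcal M$ along a vector field $V\in C_c^\infty(\Pi)$ is
\begin{equation}\label{Had}
\int_{D_L}\bigl(\operatorname{div}V-\nabla V-\nabla V^\top\bigr)\nabla U_\zeta\cdot\nabla U_{\hat\zeta}\,dx
=\int_{\partial\Theta}(V\cdot\mathbf n)\,\nabla U_\zeta\cdot\nabla U_{\hat\zeta}\,ds .
\end{equation}
The second expression is valid if $\partial\Theta$ is smooth on the support of $V$.

\begin{lemma}\label{Lad}
Let $u_1,\dots,u_k$ be a real $L^2(\Lambda)$-orthonormal basis of the trapped modes at $\lambda_0>0$, $k\geq0$. There is a reduction with real $t$, non-degenerate at $\lambda_0$, for which $U_{e_l}=u_l$, $F(\lambda_0)=0$ and $G(\lambda_0)=0$. If $\lambda_0$ is not a threshold, then $F'(\lambda_0)=-I$.
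\end{lemma}

\textbf{Proof.} By \eqref{trap}, a trapped mode satisfies $\|\nabla u\|^2_{D_L}\le\lambda_0\|u\|^2_{\Lambda_L}$. So the traces of the $u_l$ are independent, and we can arrange $Su_l=e_l$. The $u_l$ annihilate $a_{\lambda_0}$ and span a complement of $H_0$. For $t=i$, a null vector $u$ of the form on $H_0$ has $|Bu|^2=\operatorname{Im}a_{\lambda_0}(u,\overline u)=0$. It then solves \eqref{trap} and hence vanishes. By the analytic Fredholm theorem, the form on $H_0$ is invertible for some real $t$. Finally, \eqref{T'} gives $F'e_l\cdot e_m=a'_{\lambda_0}(u_l,u_m)=-(u_l,u_m)_\Lambda$. $\blacksquare$

\medskip
The next lemma treats a group of eigenvalues without separating them from one another.

\begin{lemma}\label{Lmat}
Let the reduction be non-degenerate on a closed rectangle $\mathcal R\subset\mathbb C$ symmetric about the real axis. Let $\sigma_1,\dots,\sigma_k$ be real numbers at distance at least $g$ from $\partial\mathcal R$, with $\mathcal J=\{j:\sigma_j\in\mathcal R\}\neq\emptyset$. Put $F_0=\operatorname{diag}(\sigma_j-\lambda)$ and assume that
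\[
\|F'+I\|\le1/2\ \text{ in }\mathcal R,\qquad\|F-F_0\|\le g^2/|\partial\mathcal R|\ \text{ on }\partial\mathcal R .
\]
Let $Q$ be the coordinate projection corresponding to $\mathcal J$. Then the total multiplicity of the eigenvalues of \eqref{P} in $\mathcal R$ is at most $|\mathcal J|$. Equality holds if and only if the real matrix
\begin{equation}\label{G}
\mathcal G=-\frac1{2\pi i}\oint_{\partial\mathcal R}G(\lambda)F(\lambda)^{-1}Q\,d\lambda
\end{equation}
vanishes.
\end{lemma}

\textbf{Proof.} Integration of $F'$ from $\operatorname{Re}\lambda$ to $\lambda$ gives $|\operatorname{Im}(F(\lambda)e\cdot\overline e)|\ge\frac12|\operatorname{Im}\lambda||e|^2$. So the zeros of $\det F$ are real. At each of them $F'$ is negative definite. The order of the zero is therefore $\dim\ker F$, and $-F^{-1}$ has a simple pole with residue $\sum ww^\top$, where $w$ runs through a real basis of $\ker F$ orthonormal for $-F'$.

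Since $|\partial\mathcal R|\ge8g$, the linear homotopy from $F_0$ to $F$ is invertible on $\partial\mathcal R$. Thus there are $|\mathcal J|$ such vectors $w_i$ in all, attached to zeros $z_i$. Also $\|F^{-1}-F_0^{-1}\|\le2/|\partial\mathcal R|$ on $\partial\mathcal R$, so $\|\sum w_iw_i^\top-Q\|<1$. Hence the $Qw_i$ are linearly independent. Consequently $\mathcal G=\sum G(z_i)w_i(Qw_i)^\top$ vanishes exactly when all $G(z_i)w_i$ do. $\blacksquare$

\subsection{Approximation of obstacles.}

From now on $t$ and the $\psi_l$ are kept fixed when the obstacle changes.

\begin{lemma}\label{Lapp}
Let $\Theta$ and $\Theta_\nu$ be obstacles with $|\Theta\setminus\Theta_\nu|\to0$. Suppose that $\Theta_\nu\setminus\Theta$ is empty or shrinks to a smooth point $p$ of $\partial\Theta$. Let $(\lambda,\Psi)$ range over a compact set, with the $C^1$ topology on deformations, on which the reduction for $\Psi\Theta$ is non-degenerate. Then, for large $\nu$, so is the reduction for $\Psi\Theta_\nu$, and $\mathcal M(\Psi\Theta_\nu)\to\mathcal M(\Psi\Theta)$ uniformly. For a family $\Psi_\tau=\mathrm{id}+\sum\tau_iV_i$ with small $\tau$, the derivatives in $\tau$ converge uniformly as well.
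\end{lemma}

\textbf{Proof.} Pull back by $\Psi$ and consider any convergent sequence of parameters. Let $u_\nu$ solve \eqref{Gr} for $\Theta_\nu$, with bounded norms. Outside any small ball about $p$, the $u_\nu$ are eventually defined on $D_L$ and bounded in $H^1$. A subsequence converges weakly there, and strongly in $L^2(\Sigma)$, to some $u$. Its gradient belongs to $L^2(D_L)$, so $u\in H$. The water domains differ by sets of vanishing measure, so the gradients, extended by zero, converge weakly in $L^2(\Pi_L)$. We may therefore pass to the limit in \eqref{Gr} with smooth test functions, which are dense in $H_0$.

If $\|u_\nu\|=1$ and the data tend to zero, then $u=0$, $\|u_\nu\|_\Sigma\to0$ and $a_\lambda(u_\nu,\overline u_\nu)\to0$. This contradicts \eqref{Ga} and proves uniform non-degeneracy. For fixed data $\zeta$ the limit is $U_\zeta$, and \eqref{M} with a fixed smooth $\varphi$ gives convergence of $\mathcal M$. The pulled-back coefficients are holomorphic in $\tau$, and the same proof works for small complex $\tau$. Cauchy's formula gives the last assertion. $\blacksquare$

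\begin{lemma}\label{Lfill}
Let $W\subset\Pi$ be a bounded connected open set which meets a body $\Theta_0$. There are deformations $\Psi_\nu$, isotopic to the identity through deformations compactly supported in $W$, such that $\Psi_\nu\Theta_0\subset\Theta_0\cup W$ and $|(\Theta_0\cup W)\setminus\Psi_\nu\Theta_0|\to0$.
\end{lemma}

\textbf{Proof.} Finitely many disjoint closed balls fill $W$ up to measure $1/\nu$. An isotopy compactly supported in $W$ carries their centres into $W\cap\Theta_0$. If it is preceded by a sufficiently strong contraction of each ball, it carries the whole balls there. Let $\Psi_\nu$ be the inverse of this composition. $\blacksquare$

\subsection{Thin tunnels.}

Let $\ell_i$ be finitely many disjoint smooth arcs in $\Theta$. The arc $\ell_i$ runs from $q_i$ to $p_i$, which are smooth points of $\partial\Theta$ where it is transversal to the boundary. Write $[w]_i=w(p_i)-w(q_i)$. Near an arc we use the arc length $s$ and normal coordinates $\xi\in\R^2$ in a parallel frame. The \emph{tunnel} $\mathcal T_i$ is the part of the tube $|\xi|<r_i$ lying in $\Theta$, and its \emph{conductance} is $\pi r_i^2/|\ell_i|$. The superscript $\circ$ refers to the obstacle with the closed tunnels removed. A continuous change of small radii is realized by a continuous family of deformations: flatten $\partial\Theta$ at the mouths and dilate $\xi$.

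\begin{lemma}\label{Ltun}
Let the reduction for $\Theta$ be non-degenerate. For small $r=\max r_i$ so is the reduction for $\Theta^\circ$, and for $|\zeta|,|\hat\zeta|\le1$
\begin{gather}
\mathcal M^\circ(\zeta,\hat\zeta)=\mathcal M(\zeta,\hat\zeta)+\sum_i\frac{\pi r_i^2}{|\ell_i|}[U_\zeta]_i[U_{\hat\zeta}]_i+O(r^3),\label{tun}\\
\bigl\|\nabla U^\circ_\zeta-|\ell_i|^{-1}[U_\zeta]_i\nabla s\bigr\|_{\mathcal T_i}=O(r^{3/2}).\label{tun2}
\end{gather}
The estimates are locally uniform in $\lambda$ and under deformations away from the arcs.

Suppose that the arcs are segments joining flat faces, with lengths and angles bounded above and below. Then the constants, and the reciprocal of the admissible $r$, are bounded by a polynomial in: the bound $M$; the number of arcs; the norm of the embedding $H\subset L^2(D_L)$; and the reciprocal distances from each segment to the other ones and to the part of $\partial D$ outside its two faces.
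\end{lemma}

\textbf{Proof.} Let $w\in H$ be harmonic, with zero normal derivative, near the mouths. Its $C^1$ norm there is at most $C\|w\|$. On the two mouths of $\mathcal T_i$, the function $w(q_i)+[w]_is/|\ell_i|$ differs from $w$ by $O(r_i)\|w\|$, with gradient $O(1)\|w\|$. Cutting this difference off over a length $r_i$ gives an extension $\widetilde w\in H^\circ$. In $\mathcal T_i$ we have $|\nabla\widetilde w|\le C\|w\|$, and $\nabla\widetilde w=|\ell_i|^{-1}[w]_i\nabla s$ outside a set of volume $O(r^3)$.

In the tube, $\nabla s\cdot\nabla v\,dx=(1+O(r))\partial_sv\,ds\,d\xi$. The integral of $\partial_sv$ reduces to integrals over the mouths. These are $O(r^{3/2})\|v\|$ by H\"older's inequality, since traces of functions in $H$ lie in $L^4$. Hence, with $\mathcal T=\bigcup\mathcal T_i$,
\begin{equation}\label{res}
|(\nabla\widetilde w,\nabla v)_{\mathcal T}|\le Cr^{3/2}\|w\|\,\|v\|^\circ,\qquad v\in H^\circ .
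\end{equation}

Let $u\in H_0^\circ$ satisfy $a^\circ_\lambda(u,\cdot)=f$ on $H^\circ_0$. Take $w\in H_0$ with $a_\lambda(w,v)=(\overline u,v)_\Sigma$ for $v\in H_0$. Then $\|w\|\le C\|u\|_\Sigma$ and $\|u\|^2_\Sigma=f(\widetilde w)-(\nabla\widetilde w,\nabla u)_{\mathcal T}$. So $\|u\|_\Sigma\le C(\|f\|+r^{3/2}\|u\|^\circ)$. For small $r$, \eqref{Ga} now yields $\|u\|^\circ\le C\|f\|$, which proves non-degeneracy.

Apply this to $u=U^\circ_\zeta-\widetilde U_\zeta$, for which $f(v)=-(\nabla\widetilde U_\zeta,\nabla v)_{\mathcal T}$. We get $\|u\|^\circ=O(r^{3/2})$, and hence \eqref{tun2}. By \eqref{M} and symmetry,
\[
\mathcal M^\circ(\zeta,\hat\zeta)-\mathcal M(\zeta,\hat\zeta)=(\nabla U_\zeta^\circ,\nabla\widetilde U_{\hat\zeta})_{\mathcal T}.
\]
By \eqref{res}, replacing $U^\circ_\zeta$ with $\widetilde U_\zeta$ costs $O(r^3)$, and \eqref{tun} follows. Apart from $M$ and summation over the arcs, we have used only trace and derivative estimates in half-balls at the mouths. Their scaling gives the last assertion. $\blacksquare$

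\section{Eigenvalues of the thin layer over circular posts}\label{posts}

\subsection{The model problem.}

This section is needed only for the lower bound in Theorem \ref{T2}. Fix $d$ and a small $\varkappa>0$. Choose finitely many discs with disjoint closures in $\omega$, whose union $\omega_*$ has area greater than $|\omega|-\varkappa$. Take rectangles $\omega\Subset\omega_1\Subset\omega_2$ with $\overline\omega_2\times\{0\}\subset\Lambda$. Let $h>0$ be so small that $\overline\omega_2\times[-5h,0)\subset\Pi$, and that the discs stay disjoint and inside $\omega$ when their radii grow by $2h$. The body
\begin{equation}\label{body}
\Theta_\eps=\bigl(\omega\times(-3h,-2h)\bigr)\cup\bigl(\omega_*\times(-3h,-\eps)\bigr)
\end{equation}
is a slab carrying circular posts. The embedding $H\subset L^2(D_L)$ is bounded uniformly in $\eps$. Constants $c,C>0$ do not depend on $\eps$ and may change from line to line, and $O(\eps^\infty)$ means $O(\eps^A)$ for every $A$.

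Consider one post, of radius $R$, with polar coordinates $(r,\phi)$. Let $Z$ be the domain composed of the layer $\Omega_\eps=\{r<R,\ -\eps<z<0\}$ and the ring $Y=\{R<r<R+h,\ -h<z<0\}$. Let $Z_0$ be its free surface. Let $\mathring H$ consist of the functions in $H^1(Z)$ vanishing at $r=R+h$ and at $z=-h$. The model problem is
\begin{equation}\label{model}
(\nabla w,\nabla v)_Z=\sigma(w,v)_{Z_0},\qquad w,v\in\mathring H .
\end{equation}
It splits into \emph{sectors} of functions $f(r,z)\cos m\phi$ or $f(r,z)\sin m\phi$. We keep only the sectors with $m\ge\eps^{-1/12}$. In a sector, the angular derivative and the multiplicative trace inequality give
\begin{equation}\label{ang}
m^2\|w\|^2_Y+m\|w\|^2_{\partial Y}\le C\|\nabla w\|^2_Y .
\end{equation}
Let $\sigma_1,\dots,\sigma_k$ be all eigenvalues not exceeding $d$, over all posts and all these sectors. Let $w_j$ be corresponding real eigenfunctions, orthonormal on the free surface.

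\begin{lemma}\label{Lcount}
Uniformly in $\lambda\in[0,d]$,
\[
\#\{j:\sigma_j\le\lambda\}=\frac{|\omega_*|\lambda}{4\pi\eps}+O(\eps^{-7/12}),\qquad
\#\{j:|\sigma_j-\lambda|\le3\eps\}=O(\eps^{-1/3}).
\]
\end{lemma}

\textbf{Proof.} Let $\sigma$ be the $l$-th eigenvalue in a sector, and let $j_{m,l}$ be the $l$-th positive zero of the Bessel function $J_m$. Test functions independent of $z$ and supported in the layer give $\sigma\le\eps j_{m,l}^2/R^2$.

Suppose $\sigma\le d$. Let $u$ lie in the span of the first $l$ eigenfunctions, and let $w(y)$ be its mean over $-\eps<z<0$. With norms on the disc,
\[
\eps\|\nabla w\|^2\le\|\nabla_yu\|^2_{\Omega_\eps},\qquad\|u(\cdot,0)-w\|^2\le\eps\|\partial_zu\|^2_{\Omega_\eps}.
\]
Use $\|\nabla u\|_Z^2\le\sigma\|u\|^2_{Z_0}$, \eqref{ang}, and $(\alpha+\beta)^2\le(1+2d\eps)\alpha^2+(1+(2d\eps)^{-1})\beta^2$. For small $\eps$ we get
\begin{equation}\label{avg}
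\eps\|\nabla w\|^2+\tfrac14\|\partial_zu\|^2_{\Omega_\eps}+\tfrac12\|\nabla u\|^2_Y\le\sigma(1+2d\eps)\|w\|^2 .
\end{equation}
In particular, $u\mapsto w$ is injective and $m^2\le C/\eps$. The trace embedding $H^1\subset L^8$ in the meridian section of $Y$ gives $\|w\|^2_{\{r=R\}}\le C\eps^{-1/4}\|\nabla u\|_Y^2$. Extend $w$ linearly in $r$ to the value zero at $r=R+\eps^{2/3}$. This adds to $\eps\|\nabla w\|^2$ at most
\[
C\eps(\eps^{-2/3}+\eps^{2/3}m^2)\eps^{-1/4}\|\nabla u\|_Y^2\le C\eps^{1/12}\|\nabla u\|_Y^2 ,
\]
which is absorbed in \eqref{avg}. The min-max principle gives $\eps j_{m,l}^2(R+\eps^{2/3})^{-2}\le\sigma(1+2d\eps)$. Thus $\sigma=\eps j^2_{m,l}/R^2+O(\eps^{2/3})$.

By the theorem of Kuznetsov--Fedosov and Colin de Verdi\`ere \cite[Theorem 1]{CdV11}, the Dirichlet Laplacian in the unit disc has $\mu^2/4-\mu/2+O(\mu^{2/3})$ eigenvalues up to $\mu^2$. Here $\mu=O(\eps^{-1/2})$, and each omitted sector contributes $O(\eps^{-1/2})$ eigenvalues. Both formulae follow. $\blacksquare$

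\subsection{Approximate solutions in the canal.}

Let $\varrho$ be the distance in $Y$ to the circle $\{r=R,\ z=0\}$. Fix a smooth axisymmetric cut-off function $\chi$ which equals $1$ in the layer and for $\varrho<h/3$, and equals $0$ for $\varrho>2h/3$.

\begin{lemma}\label{Lloc}
Let $\lambda\in[0,d]$, and let $w\in H^1(Z)$ lie in one of our sectors, with norm at most $\eps^{-C}$. Suppose that $(\nabla w,\nabla v)_Z-\lambda(w,v)_{Z_0}=O(\eps^\infty)\|v\|$ for $v\in\mathring H$. Then $\chi w$ satisfies the same relation for all $v\in H$.
\end{lemma}

\textbf{Proof.} Let $\theta$ be an axisymmetric cut-off function supported in $\{h/4<\varrho<3h/4\}\cap\overline Y$. Test with $\theta^2w$ and absorb the surface term by \eqref{ang}:
\[
\tfrac12\|\nabla(\theta w)\|_Y^2\le\|w\nabla\theta\|_Y^2+O(\eps^\infty)\le Cm^{-2}\|\nabla w\|^2_{\operatorname{supp}\theta}+O(\eps^\infty).
\]
Iteration with nested cut-off functions shows that $w=O(\eps^\infty)$ in $H^1$ on the support of $\nabla\chi$. Now test with $\chi v$. The terms containing $\nabla\chi$ are $O(\eps^\infty)\|v\|$. $\blacksquare$

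\medskip
Put $u_j=\chi w_j$, extended by zero to $D_L$. The difference $w_j-u_j$ is an approximate solution supported in $\overline Y$, where the form is coercive by \eqref{ang}. It is therefore $O(\eps^\infty)$. Thus $u_j$ vanishes near the ends and
\begin{equation}\label{quasi}
a_\lambda(u_j,v)=(\sigma_j-\lambda)(u_j,v)_{\Lambda_L}+O(\eps^\infty)\|v\|,\qquad(u_i,u_j)_{\Lambda_L}=\delta_{ij}+O(\eps^\infty).
\end{equation}

For each post let $E^+=\{r\le R-\eps,\ z=-\eps\}$ and $E^-=\{r\le R/2,\ z=-3h\}$. These discs lie on its top and on the bottom of the slab. A combination $u=\sum\alpha_ju_j$ of the functions belonging to this post satisfies
\begin{equation}\label{floor}
\|u\|_{E^+}\ge\tfrac12|\alpha| .
\end{equation}
Indeed, $\|u\|_{Z_0}=(1+o(1))|\alpha|$ and $\|\nabla u\|_Z\le C|\alpha|$. By \eqref{ang}, $\|u\|_{\partial Y}=o(1)|\alpha|$. The trace inequality in meridian squares of side $\eps$ bounds the squared norm on $\{R-\eps<r<R,\ z=0\}$ by $C(\|u\|^2_{\partial Y}+\eps\|\nabla u\|_Z^2)$. Finally, the traces at $z=0$ and $z=-\eps$ differ by $O(\eps^{1/2})|\alpha|$.

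\section{Point spectra}

\subsection{Bodies with prescribed eigenvalues.}

We turn to Theorem \ref{T1}, and may assume $\mathcal O$ bounded. Suppose that a reduction with $k=k_j$ has been fixed at each $\lambda_j$. Collect the matrices into
\[
\mathcal F(\Theta)=(F_j,G_j)_{j=1}^J\in\mathcal Y ,
\]
where $\mathcal Y$ is the real vector space of such collections with $F_j$ symmetric. Call an obstacle \emph{regular} if these reductions are non-degenerate, $\mathcal F=0$, and the derivatives of $\mathcal F$ along the fields $V\in C_c^\infty(\mathcal O)$ span $\mathcal Y$. For a regular obstacle, $\lambda_j$ has multiplicity exactly $k_j$. Moreover, there is a \emph{correcting family} $\Psi_\tau=\mathrm{id}+\sum\tau_iV_i$ for which $\partial_\tau\mathcal F$ is invertible at $\tau=0$.

\begin{lemma}\label{Lreg}
For suitable reductions, some deformation supported in $\mathcal O$ carries $\Theta_0$ to a regular body.
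\end{lemma}

\textbf{Proof.} For $J=0$ there is nothing to prove.

\emph{Closed basins.} Take a small $\mathsf a>0$ and define $h_j=O(\mathsf a^2)$ by $(\pi/\mathsf a)\tanh(\pi h_j/\mathsf a)=\lambda_j$. A rectangular basin with sides $\mathsf a$, $\mathsf a/2$ and depth $h_j$ has the simple first positive sloshing eigenvalue $\lambda_j$. Its eigenfunction changes sign on the floor. The higher eigenvalues are
\[
(\theta\pi/\mathsf a)\tanh\bigl(\theta\operatorname{artanh}(\lambda_j\mathsf a/\pi)\bigr),\qquad\theta=(n_1^2+4n_2^2)^{1/2}>1 .
\]
They are non-constant analytic functions of $\mathsf a\in(0,\pi/\lambda_j)$, with limits $\theta^2\lambda_j$ and $\theta\lambda_j$. We choose $\mathsf a$ so that none of them equals any $\lambda_i$.

In the half-ball, away from $\Theta_0$, place $\sum k_j$ well separated truncated pyramids. Their top faces are $\mathsf a\times\mathsf a/2$ rectangles on $\Lambda$, and they widen downwards at $45^\circ$ to a common slab at depth $\mathsf a/4$. Under each top face remove a basin, $k_j$ of them having depth $h_j$. Join the slab to $\Theta_0$ by a thin rod in $\mathcal O$. The result is a connected obstacle $\Theta$ whose rims are the sides of the rectangles. Its water consists of the basins and one outer component.

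We may assume that the outer component traps no mode at any $\lambda_j$. To see this, apply Lemma \ref{Lad} to that component, and deform a patch of the bottom of the slab by a field with $V\cdot\mathbf n\ge0$, $V\cdot\mathbf n\not\equiv0$. By \eqref{Had} and uniqueness in the Cauchy problem, the derivative of $F$ is positive definite. So $F$ becomes invertible.

The trapped modes at $\lambda_j$ are now spanned by the normalized basin modes $u_{j,l}$, $1\le l\le k_j$. Fix the reductions of Lemma \ref{Lad}, with the traces of these modes as the $\psi_l$. The solutions $v_{j,b}=U_b$ vanish in the basins.

\emph{Tunnels.} Write $\mathcal F=(\mathcal F_1,\mathcal F_2)\in\mathcal Y_1\oplus\mathcal Y_2$, where $\mathcal F_1$ consists of the diagonal entries of the $F_j$. Let $X(p,q)\in\mathcal Y_2$ be the collection of products of jumps which \eqref{tun} assigns to a tunnel with ends $p,q$.

If $p,q$ lie on the floors of two basins with the same $j$, the only non-zero entry of $X$, up to symmetry, is $-u_{j,l}(p)u_{j,l'}(q)$. It takes both signs. If $p$ lies on the floor of the basin $(j,l)$ and $q$ on the bottom of the slab, only the $l$-th column of $G_j$ is affected, by the functional $b\mapsto-u_{j,l}(p)v_{j,b}(q)$. These functionals occur with both signs and span $\R^n$. Indeed, if $v_{j,b}=0$ on the bottom, then $v_{j,b}=0$ identically, and $b=0$ because $B$ maps $H_0$ onto $\R^n$.

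So finitely many $X_i=X(p_i,q_i)$ generate $\mathcal Y_2$ as a convex cone. This property is open, so we may take all ends distinct and join them by disjoint arcs in $\Theta$. There are affine functions $c_i(\eta)$, positive for small $\eta\in\mathcal Y_2$, with $\sum c_i(\eta)X_i=\eta$.

Let $\Psi_\tau$, $\tau\in\mathcal Y_1$, push down a small patch of each floor, away from the arcs. Without tunnels the components stay decoupled, so $\mathcal F(\Psi_\tau\Theta)=(f(\tau),0)$. Here $f(0)=0$, and $\partial_\tau f(0)$ is diagonal and invertible by \eqref{Had}. Drill tunnels with conductances $\delta c_i(\eta)$. By Lemma \ref{Ltun}, uniformly for small $(\tau,\eta)$,
\[
(\mathcal F_1,\delta^{-1}\mathcal F_2)\longrightarrow\Bigl(f(\tau),\sum c_i(\eta)X_i(\tau)\Bigr)\qquad\text{as }\delta\to0 .
\]
The limit map has a non-degenerate zero at the origin. Brouwer's degree gives zeros $(\tau_\delta,\eta_\delta)\to0$ of $\mathcal F$.

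These obstacles are regular for small $\delta$. By Lemma \ref{Lapp}, $\partial_\tau\mathcal F\to(\partial_\tau f(0),0)$. Next take a field supported near the middle of $\ell_i$ and equal to $\beta(s)\xi$ near the arc, with $0\le\beta\not\equiv0$. By \eqref{tun2} and the first expression in \eqref{Had}, the derivative of $\mathcal F$ along it, divided by $\delta$, converges. The $\mathcal Y_2$-component of the limit is a positive multiple of $X_i$. Together these limits span $\mathcal Y$.

\emph{Submerging.} The regular obstacle just found has the form $\Theta_0\cup W$, where $W\subset\mathcal O$ is open, connected and meets $\Theta_0$. Take a correcting family for it, again denoted by $\Psi_\tau$. Lemma \ref{Lfill} approximates the obstacle from inside by deformed copies $\Theta_\nu$ of $\Theta_0$. By Lemma \ref{Lapp} and the inverse function theorem, $\Psi_{\tau_\nu}\Theta_\nu$ is regular for large $\nu$ and some $\tau_\nu\to0$. $\blacksquare$

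\subsection{Removing the other eigenvalues.}

\begin{lemma}\label{Lind}
For a body, let non-degenerate reductions with $F=0$, $G=0$ be given at finitely many distinct $\lambda>0$. List as $W_1,W_2,\dots$ all the functions $U_\zeta$, where $\zeta$ runs through a real basis at each $\lambda$. On any smooth open piece of $\partial\Theta$, the functions
\[
(p,q)\mapsto(W_i(p)-W_i(q))(W_l(p)-W_l(q)),\qquad i\le l,
\]
are linearly independent.
\end{lemma}

\textbf{Proof.} Since $F$ and $G$ vanish, \eqref{M} gives $a_\lambda(U_\zeta,v)=-b\cdot Bv$ for all $v\in H$. Hence $U_\zeta$ continues to a solution of \eqref{P} of at most linear growth. The components in $\ker P$ continue by $e^{-sT}$, and the finitely many others by ordinary differential equations. At each $\lambda$ the map $\zeta\mapsto U_\zeta$ is injective.

Suppose that a combination of the $W_i$ has zero tangential gradient on the piece. By uniqueness in the Cauchy problem it is constant. So $\sum w_\lambda=0$, where $w_\lambda$ solves \eqref{P} and $w_0$ is a constant. Then $w=\sum\lambda w_\lambda$ is harmonic, satisfies the Neumann condition, and equals $\partial_z\sum w_\lambda=0$ on $\Lambda$. For $\theta=e^{-c|x_1|}$ we get $\|\nabla(\theta w)\|_D=\|w\nabla\theta\|_D=c\|\theta w\|_D$. For small $c$, the Friedrichs inequality forces $w=0$. Repeating the argument gives $\sum\lambda^mw_\lambda=0$ for all $m$, so every $w_\lambda$ vanishes.

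Thus the vectors $(\partial W_i(p))_i$ of tangential derivatives span the whole coordinate space. Differentiating a relation with symmetric coefficients $c_{il}$ in $p$ and in $q$ gives $\sum c_{il}\,\partial W_i(p)\,\partial W_l(q)=0$. Hence $c_{il}=0$. $\blacksquare$

\begin{lemma}\label{Lkill}
Let $\Theta$ be a regular body with $\partial\Theta\cap\mathcal O$ smooth and non-empty. Let $\lambda_0\notin\{\lambda_1,\dots,\lambda_J\}$ be an eigenvalue of multiplicity $k$. Let $I=\{\lambda_0\}$ if $\lambda_0$ is a threshold, and let $I$ be a sufficiently small interval centred at $\lambda_0$ otherwise. All small deformations of $\Theta$ have total multiplicity at most $k$ in $I$. There are arbitrarily $C^\infty$-small deformations supported in $\mathcal O$ which keep the body regular and make this multiplicity less than $k$.
\end{lemma}

\textbf{Proof.} Use the reduction of Lemma \ref{Lad} at $\lambda_0$. At a threshold put $\mathcal G=G(\lambda_0)$. Otherwise define $\mathcal G$ by \eqref{G}, where all $\sigma_j$ equal $\lambda_0$ and $\mathcal R$ is a small square centred there. Lemma \ref{Lmat} applies to $\Theta$ and to its small deformations. In both cases the multiplicity in $I$ is at most $k$, and it is less than $k$ if $\mathcal G\ne0$.

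Fix a point of $\partial\Theta\cap\mathcal O$. By \eqref{Had}, a correcting family $\Psi_\tau$ can be chosen equal to the identity near it. Let $\mathbb B$ be a sufficiently small ball about this point, and let $\Xi$ be any body coinciding with $\Theta$ outside $\mathbb B$. By Lemma \ref{Lapp}, the map $\tau\mapsto(\mathcal F,\mathcal G)(\Psi_\tau\Xi)$ is defined in a fixed neighbourhood of zero and is $C^1$-close to that for $\Theta$, uniformly in $\Xi$. So $\mathcal F(\Psi_\tau\Xi)=0$ has a unique small solution $\tau(\Xi)$. Put
\[
\mathcal E(\Xi)=\mathcal G(\Psi_{\tau(\Xi)}\Xi).
\]

First let $\Xi_\delta$ be $\Theta$ with one tunnel inside $\mathbb B$, of conductance $\delta$ and with ends $p,q$. Denote the first-order terms in \eqref{tun} by $\delta\dot F$, $\delta\dot G$, $\delta\dot{\mathcal F}$. Computing the residue in \eqref{G}, and using the convergence of the $\tau$-derivatives in Lemma \ref{Lapp}, we find
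\[
\delta^{-1}\mathcal E(\Xi_\delta)\to\dot G(\lambda_0)+G'(\lambda_0)\dot F(\lambda_0)-\partial_\tau\mathcal G\,(\partial_\tau\mathcal F)^{-1}\dot{\mathcal F}.
\]
At a threshold the middle term is absent. Only the dotted quantities depend on $(p,q)$. The entries of $\dot G(\lambda_0)$ are products of jumps which do not occur in $\dot F(\lambda_0)$ or $\dot{\mathcal F}$. By Lemma \ref{Lind}, we can choose $p,q,\delta$ so that $\mathcal E(\Xi_\delta)\ne0$.

An isotopy in $\mathbb B$ pushes $\Theta$ into itself and off the tunnel. Apply Lemma \ref{Lfill} to the dented body, with $W=\mathbb B\cap\Xi_\delta$, and then Lemma \ref{Lapp}. We obtain an isotopy $\Upsilon_s$, $0\le s\le1$, supported in $\mathbb B$, with $\Upsilon_0=\mathrm{id}$ and $\mathcal E(\Upsilon_1\Theta)\ne0$. Replace it by a Bernstein polynomial in $s$ of high degree. This preserves the ends and the support, and the maps remain diffeomorphisms.

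The pulled-back coefficients are now analytic in $(s,\tau)$, since $\Psi_\tau$ and $\Upsilon_s$ have disjoint supports. By the implicit function theorem, $\mathcal E(\Upsilon_s\Theta)$ is analytic on $[0,1]$. It is therefore non-zero for all small $s>0$. The deformations $\Psi_{\tau(\Upsilon_s\Theta)}\Upsilon_s$ have the required properties. $\blacksquare$

\medskip
\textbf{Proof of Theorem \ref{T1}.} Let $\Theta$ be the body from Lemma \ref{Lreg}, with $\Theta=\Theta_0$ if $J=0$. Choose an open set $\mathcal O'\Subset\mathcal O$ which meets $\partial\Theta$ and contains the supports of a correcting family. From now on regularity refers to $\mathcal O'$. Let $\mathcal D$ be the set of deformations $\Psi$, equal to the identity outside $\mathcal O'$, for which $\Psi\Theta$ is regular. It is locally closed in a Fr\'echet space, so it is a Baire space.

The set $(0,+\infty)\setminus\{\lambda_j\}$ is a countable union of sets $K$, each a single threshold or a compact interval free of thresholds. By Lemmas \ref{Lad} and \ref{Lkill} and compactness, the total multiplicity in $K$ is finite and upper semicontinuous on $\mathcal D$. If it is positive, Lemma \ref{Lkill} lowers it by an arbitrarily small step in $\mathcal D$. So it vanishes on an open dense subset of $\mathcal D$. The intersection of these subsets over all $K$ is dense, and any of its elements gives the required body. $\blacksquare$

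\subsection{The upper bound for the number of eigenvalues.}\label{upper}

Let $\ind$ denote the maximal dimension of a subspace on which a real form is negative definite. Put $\mathfrak n_d(u)=\|\nabla u\|^2_{D_L}-d\|u\|^2_{\Lambda_L}$.

\begin{lemma}\label{Lmon}
There are a partition of $[0,d)$ into finitely many intervals $[\alpha,\beta)$ with no interior thresholds, and a function $t=t(\lambda)\in[0,1]$ affine on each of them, with the following properties. For every body and every closed subspace $X\subset H$,
\begin{equation}\label{flow}
\sum_{0<\lambda<d}\dim\ker(a_\lambda|_X)\le\ind(\mathfrak n_d|_X)+C .
\end{equation}
If these kernels are trivial on $[\lambda-\rho,\lambda+\rho]\subset(\alpha,\beta)$, then the inverse of $a_\lambda|_X$ has norm at most $C/\rho$. The partition, $t$ and $C$ do not depend on the body or on $X$.
\end{lemma}

\textbf{Proof.} Take intervals of length at most $1/K$ and put $t=K(\beta-\lambda)$. By \eqref{T''},
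\[
a_\lambda'(u,u)\le-\|u\|^2_{\Lambda_L}+C|Bu|\,\|u\|-K|Bu|^2\le-\|u\|^2_{\Lambda_L}+\frac{C^2}{4K}\|u\|^2 .
\]
Also $(1+d)\|u\|^2_{\Lambda_L}\ge\|u\|^2-a_\lambda(u,u)$. Hence, for large $K$, the form $q_\lambda=e^{-\lambda/(1+d)}a_\lambda$ satisfies $q_\lambda'(u,u)\le-c\|u\|^2$ on $(\alpha,\beta)$. By Lemma \ref{LT} it extends continuously to $[\alpha,\beta]$.

It follows that, on $X$, $\ind q_\mu\ge\ind q_\lambda+\dim\ker q_\lambda$ for $\alpha\le\lambda<\mu\le\beta$. At a partition point the form jumps by a form of bounded rank, and the limit of $a_\lambda$ at $d$ dominates $\mathfrak n_d$. Summation gives \eqref{flow}.

If there is no kernel on $[\lambda-\rho,\lambda+\rho]$, the index has a constant value $i$ there. By strict monotonicity, the $i$-th min-max value of $q_\lambda|_X$ is at most $-c\rho$, and the next one is at least $c\rho$. $\blacksquare$

\medskip
Let $\Theta\subset\omega\times(-\infty,-\eps)$. By \eqref{trap} and \eqref{flow}, it has at most $\ind\mathfrak n_d+C$ eigenvalues in $(0,d)$. For small $\eps$, the water contains the disjoint sets $\omega\times(-\eps,0)$ and $\Pi_L\setminus(\overline\omega\times\R)$, which carry all of $\Lambda_L$ up to a null set. Discard the rest of the Dirichlet integral and decouple the two sets.

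The second set is fixed and is Lipschitz near its free surface, so it contributes a constant to the index. By separation of variables, the first contributes the number of Neumann eigenvalues $\kappa^2$ of $\omega$ with $\kappa\tanh(\eps\kappa)<d$, that is, with $\kappa^2<d/\eps+O(1)$. Weyl's law gives
\begin{equation}\label{ub}
\mathcal N(\eps,d)\le(1+o(1))\frac{|\omega|d}{4\pi\eps}.
\end{equation}

\subsection{Bodies attaining the bound.}

We start from the body \eqref{body} and keep the notation of Section \ref{posts}. We use the reduction with $t(\lambda)$ from Lemma \ref{Lmon} and $\psi_j=u_j|_{\Lambda_L}$, $j=1,\dots,k$.

Call $\lambda\in(0,d)$ \emph{exceptional} if $a_\lambda|_{H_0}$ has a kernel. Suppose that $\mathfrak n_d$ is negative definite on a subspace of $H_0$. By \eqref{quasi}, $\mathfrak n_{d+\eps}$ is negative definite on its direct sum with the span of the $u_j$. Hence
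\[
\ind(\mathfrak n_d|_{H_0})\le\ind\mathfrak n_{d+\eps}-k\le C\eps^{-7/12}.
\]
Here we used Lemma \ref{Lcount} and the above bracketing with $\omega_*$ in place of $\omega$. For discs, Courant's remainder in Weyl's law \cite[Ch.~VI]{CH} is $O(\eps^{-1/2}|\log\eps|)$. By \eqref{flow}, there are $O(\eps^{-7/12})$ exceptional points.

Fix closed intervals inside the open intervals of the partition, of total length greater than $d-\varkappa$. Remove from them the $\eps$-neighbourhoods of the exceptional points, and discard the components shorter than $2\eps$. Shorten each remaining interval $I$ by less than $\eps$ at each end, so that its ends are at distance at least $g=\eps^3$ from all $\sigma_j$. This is possible since $k=O(1/\eps)$. Keep the intervals containing some $\sigma_j$, and let $\mathcal J_*$ be the set of the indices of these $\sigma_j$. By Lemma \ref{Lcount}, only $O(\eps^{-7/12-1/3})$ indices are lost in the removals. So
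\begin{equation}\label{J}
|\mathcal J_*|\ge\frac{|\omega_*|(d-\varkappa)}{4\pi\eps}-C\eps^{-11/12}.
\end{equation}

Put $\mathcal R_I=I+i[-g,g]$. By Lemma \ref{Lmon} and a Neumann series, the reduction is non-degenerate with bound $C/\eps$ in the $g$-neighbourhood of each $\mathcal R_I$. There \eqref{quasi} gives
\begin{equation}\label{near}
U_{e_j}=u_j+O(\eps^\infty),\qquad F=\operatorname{diag}(\sigma_j-\lambda)+O(\eps^\infty),\qquad G=O(\eps^\infty).
\end{equation}
By local estimates, the first relation also holds pointwise on the faces of $\Theta_\eps$ within distance $\eps/2$ of $E^\pm$. For $p\in E^+$ and $q\in E^-$ of the same post, define a vector $X(p,q)$ in a space of dimension $O(1/\eps)$ by
\[
X(p,q)\cdot\mathbf b=\sum_{j\in\mathcal J_*}u_j(p)\bigl(v_j(p)-v_j(q)\bigr),\qquad\mathbf b=(b_j)_{j\in\mathcal J_*},\quad v_j=U_{b_j}\big|_{\lambda=\sigma_j}.
\]
Conductances are positive, so we need the following fact.

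\begin{lemma}\label{Lcone}
The convex hull of the vectors $X(p,q)$ contains the ball of radius $\eps^C$ about the origin.
\end{lemma}

\textbf{Proof.} Let $|\mathbf b|=1$. We first show that, on the post of $u_j$,
\begin{equation}\label{two}
(u_j,v_j)_{E^+}=O(\eps^\infty),\qquad\min_{c\in\R}\|v_j-c\|_{E^-}\ge\eps^C|b_j| .
\end{equation}

Decompose $v\in\mathring H$ into an element of $H_0$ and a combination of the $u_l$. Both vanish at the ends. Since $Sv_j=0$, \eqref{quasi} gives $a_{\sigma_j}(v_j,v)=O(\eps^\infty)\|v\|$. So Lemma \ref{Lloc} applies to the component $w$ of $v_j|_Z$ in the sector of $u_j$. For every $w_l$ in this sector, $(\chi w,w_l)_{Z_0}=(v_j,u_l)_{\Lambda_L}=0$. Hence $\|\nabla(\chi w)\|_Z^2\ge d\|\chi w\|^2_{Z_0}$. As $d-\sigma_j\ge c$, testing with $\chi w$ gives $\chi w=O(\eps^\infty)$. This proves the first relation.

For the second, let $K_1=\omega_1\times(-4h,0)$, $K_2=\omega_2\times(-5h,0)$, $K=K_2\setminus\overline K_1$ and $O=\Pi_L\setminus\overline K_1$. These sets do not depend on $\eps$. Test functions vanishing in $K_1$ belong to $H_0$. We claim that, uniformly for $\lambda$ in our intervals,
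\begin{equation}\label{obs}
|b|\le C\|\nabla U_b\|_K .
\end{equation}
Otherwise there is a sequence with $\|U_b\|_{H^1(O)}+|b|=1$ and $\|\nabla U_b\|_K\to0$. A weak limit is harmonic in $O$ and constant in $K$, hence constant. It is zero by the Steklov condition with $\lambda>0$, and then the limit of $b$ is zero too. Let $\theta$ vanish in $K_1$ and equal $1$ outside $K_2$. Then
\[
a_\lambda(\theta U_b,\theta U_b)=-b\cdot BU_b+\|U_b\nabla\theta\|_K^2\to0 ,
\]
and \eqref{Ga} gives $\theta U_b\to0$ in $H^1$. This contradicts the normalization.

The function $v_j$ continues harmonically across $\Lambda$ to a fixed neighbourhood of $\overline K$, with norm at most $\eps^{-C}|b_j|$. To obtain the continuation, reflect $\partial_zv_j-\sigma_jv_j$ oddly and integrate in $z$. Join this neighbourhood to $E^-$ by a vertical cylinder. In the resulting fixed domain we use the interior H\"older stability of the Cauchy problem \cite{ARRV}. It says that a harmonic $v$ with $\partial_{\mathbf n}v=0$ on $E^-$ satisfies
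\[
\|\nabla v\|_K\le C\|v\|_{H^1}^{1-\vartheta}\|v\|_{E^-}^{\vartheta}
\]
with a fixed $\vartheta\in(0,1)$. Applied to $v_j-c$, this and \eqref{obs} prove \eqref{two}.

Now choose a post whose indices satisfy $\sum|b_j|^2\ge c$, and put $f(p,q)=X(p,q)\cdot\mathbf b$ on $E^+\times E^-$. Each $u_j$ has zero mean on $E^+$, so $\iint f=O(\eps^\infty)$ by \eqref{two}. Apply \eqref{floor} and \eqref{two} to
\[
f(p,q)-f(p,\hat q)=\sum u_j(p)\bigl(v_j(\hat q)-v_j(q)\bigr).
\]
This gives $\iint f^2\ge\eps^C$. Since $|f|\le\eps^{-C}$, we get $\iint|f|\ge\eps^C$, and therefore $\max f\ge\eps^C$. As $\mathbf b$ was an arbitrary unit vector, the lemma follows. $\blacksquare$

\medskip
\textbf{Proof of Theorem \ref{T2}.} Apply Carath\'eodory's theorem to the points where the coordinate axes meet the sphere in Lemma \ref{Lcone}. This selects $O(\eps^{-2})$ vectors $X_i=X(p_i,q_i)$ whose convex hull still contains a ball of radius $\eps^C$ about the origin.

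The segments $[q_i,p_i]$ pass through $\Theta_\eps$. We separate them by successive horizontal translations of length at most $\rho$, where $\rho$ is a high power of $\eps$. The translations which bring a segment within distance $\rho'$ of an earlier one form a set of area $O(\rho\rho')$. So mutual distances $\rho'=c\eps^2\rho$ can be achieved. The function $X$ has Lipschitz constant at most $\eps^{-C}$, so the convex hull keeps its property.

Write the vectors $\pm e_l$ of the standard basis as non-negative combinations of the $X_i$, and expand $\eta-\sum X_i$ in them. Adding $\sum X_i$, we obtain continuous functions on the unit ball with
\[
1\le c_i(\eta)\le\eps^{-C},\qquad\sum c_i(\eta)X_i=\eta .
\]
Let $\Theta(\eta)$ be $\Theta_\eps$ with tunnels of conductances $\delta c_i(\eta)$ along the segments, where $\delta=\eps^A$. All quantities listed in Lemma \ref{Ltun} are at most $\eps^{-C}$, with $C$ independent of $A$. For large $A$, \eqref{tun} and \eqref{near} give, in the $g$-neighbourhood of each $\mathcal R_I$,
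\[
F=\operatorname{diag}(\sigma_j-\lambda)+O(\delta\eps^{-C}),\qquad
Ge_j\cdot b=\delta\sum_ic_i(\eta)u_j(p_i)[U_b]_i+O(\delta^{3/2}\eps^{-C}).
\]
By Cauchy's estimate, the hypotheses of Lemma \ref{Lmat} hold with strict inequalities. For $\sigma_j\in I$, the $j$-th column of \eqref{G} is $G(\sigma_j)e_j+O(\delta^2\eps^{-C})$. Collect these columns, for all $j\in\mathcal J_*$, into a vector $\mathbf G(\eta)$. For large $A$ and small $\eps$,
\[
|\delta^{-1}\mathbf G(\eta)-\eta|\le\delta^{1/2}\eps^{-C}\le1/4,\qquad|\eta|\le1 .
\]

Now fix $\eps$ and write $\Theta(\eta)=\Psi_\eta\Theta(0)$ with a continuous family of deformations. By Lemma \ref{Lfill}, smooth balls $\Theta_\nu\subset\Theta(0)$ exhaust $\Theta(0)$ in measure. Replace $\Theta(\eta)$ by the smooth ball $\Psi_\eta\Theta_\nu\subset\Theta_\eps$. By Lemma \ref{Lapp}, for large $\nu$ the hypotheses of Lemma \ref{Lmat} persist, and the last inequality holds with $1/2$ in place of $1/4$.

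Brouwer's theorem gives a fixed point of $\eta\mapsto\eta-\delta^{-1}\mathbf G(\eta)$. At this point $\mathbf G=0$. By Lemma \ref{Lmat}, the corresponding smooth ball has at least $|\mathcal J_*|$ eigenvalues in $(0,d)$. Since $\varkappa$ is arbitrary, \eqref{J} and \eqref{ub} complete the proof. $\blacksquare$

\section{Concluding remarks}

The finite list in Theorem \ref{T1} cannot be replaced by an arbitrary sequence tending to infinity. By \eqref{flow}, a body in $\{|x_1|<\nu,\ z<-1/\nu\}$ has at most $C_\nu$ eigenvalues in $(0,\nu)$, with $C_\nu$ independent of the body. A sequence with more than $C_\nu$ terms in $(0,\nu)$ for every integer $\nu$ is therefore the point spectrum of no submerged body.

The two theorems control different things. Theorem \ref{T1} fixes the whole point spectrum, but gives no lower bound for the depth of the body. Theorem \ref{T2} gives the optimal depth, but does not prescribe the individual eigenvalues. In both cases the bodies come from Lemma \ref{Lfill} and may be very intricate, and we make no claim about convex bodies. The proofs also use three dimensions, where tunnels can avoid one another and do not disconnect the body.

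\end{document}
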